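# The Bidirected Cut Relaxation for Steiner Tree: A Gap below 9/5 and Dual Solutions beyond Moat Growing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bidirected Cut Relaxation (BCR) is a classical linear programming relaxation for Steiner Tree whose integrality gap is unknown. Paschmanns and Traub recently bounded the gap by $1.898$ in general, and by $\frac{12}{7}$ when a terminal minimum spanning tree is optimal. They also showed that a broad class of moat-growing algorithms cannot certify any bound below $\frac{12}{7}$.

We prove that the integrality gap of BCR is at most $1.795$. When a terminal minimum spanning tree is optimal, we prove a bound of $\frac85$, which passes the barrier for moat growing. Consequently, the value of the Hypergraphic Relaxation is always at most $\frac85$ times that of BCR. Our dual solutions combine explicit Lipschitz functions with ordinary moats grown in the remaining edge capacities.

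## 1 Introduction

An instance of Steiner Tree consists of a connected graph $G=(V,E)$, costs $c\colon E\to\mathbb R_{>0}$, and a set $R\subseteq V$ of terminals. We seek a cheapest tree containing $R$ and denote its cost by $\mathrm{OPT}$. Fix a root $r\in R$, and let $\vec E$ contain both orientations of every edge. The Bidirected Cut Relaxation is

$$
\mathrm{BCR}=\min\Big\{\sum_{e\in\vec E}c(e)x_e\ :\ x\ge0,\ \ x(\delta^+(U))\ge1\ \text{ for all }U\subseteq V\setminus\{r\}\text{ with }U\cap R\ne\emptyset\Big\}.
$$

Its integrality gap is at least $\frac65$ [Vic20]. The first upper bound below $2$ was $1.9988$, due to Byrka, Grandoni, and Traub [BGT24]. Paschmanns and Traub [PT26] lowered it to $1.898$, which is the best previous bound that we know of.

Both papers compare with the cost $\mathrm{TMST}$ of a minimum spanning tree on $R$ in the shortest-path metric. An instance is *MST-optimal* if $\mathrm{OPT}=\mathrm{TMST}$. For these instances, [PT26] proves a gap of at most $\frac{12}{7}$ and shows that this is the limit of their moat-growing procedure, however its merge times are chosen.

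### 1.1 Our Contributions

Our main result improves the general bound.

**Theorem 1.1.** *Every instance of Steiner Tree satisfies $\mathrm{OPT}\le1.795\cdot\mathrm{BCR}$.*

Our dual solutions are not outputs of the procedure in [PT26], so its limit does not apply to them. On MST-optimal instances we pass that limit.

**Theorem 1.2.** *Every MST-optimal instance satisfies $\mathrm{OPT}\le\frac85\cdot\mathrm{BCR}$.*

Let $\mathrm{HYP}$ be the value of the Hypergraphic Relaxation. By [PT26, Theorem 1.5], the supremum of $\mathrm{HYP}/\mathrm{BCR}$ over all instances equals the supremum of $\mathrm{OPT}/\mathrm{BCR}$ over MST-optimal instances. This gives the following consequence.

**Corollary 1.3.** *Every instance satisfies $\mathrm{HYP}\le\frac85\cdot\mathrm{BCR}$.*

One would like the bound $\frac85$, or at least $\frac{12}{7}$, for all instances. We do not prove this. The exact gap remains open, between $\frac65$ and $1.795$.

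### 1.2 Further Related Work

The Hypergraphic Relaxation underlies the $(\ln4+\varepsilon)$-approximation of [BGRS13] and has integrality gap at most $\ln 4$ [GORZ12]. It is equivalent to BCR when the Steiner vertices contain no claw [FKOS16]. Alimi [Ali26] rounds half-integral solutions of a Steiner Forest version of BCR with factor $\frac85$, a result independent of Theorem 1.2.

We use several earlier ideas.

- Merge plans and their local values come from [PT26]. So does the idea of contracting cheap components and then taking the maximum of differently scaled merge plans. The contraction is a threshold version of Zelikovsky's relative greedy algorithm [Zel96].
- Describing dual solutions by Lipschitz maps goes back to the simplex embeddings of Chakrabarty, Devanur, and Vazirani [CDV11]. Our profiles are a multi-scale version of these.
- Section 5 uses the partition relaxation of [KPT11] and the uncrossing of partitions from [CKP10]. The half-integrality found there is an instance of Vande Vate's theory of fractional matroid matchings [VV92]. Prömel and Steger [PS00] applied matroid parity to components with three terminals.

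The proofs of Theorems 1.1 and 1.2 are self-contained.

### 1.3 Structure of the Paper

Section 2 states three propositions and derives Theorem 1.1 from them. Section 3 provides the common tools, and Sections 4 to 6 prove the propositions. Section 7 proves Theorem 1.2 and does not depend on Sections 4 to 6.

## 2 Overview of our Techniques

We view each edge $e$ as a segment of length $c(e)$. A *point* is a vertex or an interior point of an edge, and $d$ denotes shortest-path distance. For $\emptyset\ne X\subseteq V$, let $\operatorname{cost}(X)$ be the minimum cost of a connected subgraph containing $X$. Then $\operatorname{cost}(X)\le\sum_{t\in X}d(v,t)$ for every point $v$.

### 2.1 Merge Plans

We describe a merge plan by its merge times. A *merge plan* is thus a symmetric function $u\colon R\times R\to\mathbb R_{\ge0}$ with $u(t,t)=0$ and $u(s,t)\le\max\{u(s,k),u(k,t)\}$ for all $s,t,k$. Positive multiples and pointwise maxima of merge plans are merge plans.

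For $\tau>0$, let $\mathcal S_u^\tau$ be the partition of $R$ into the classes of the relation $u(s,t)<\tau$. For $\emptyset\neq X\subseteq R$, define

$$
\operatorname{value}(u,X)=\int_0^\infty\Big(\big|\{S\in\mathcal S^\tau_u:S\cap X\neq\emptyset\}\big|-1\Big)\,d\tau,
\qquad \operatorname{value}(u)=\operatorname{value}(u,R).
$$

By Kruskal's algorithm, $\operatorname{value}(u,X)$ is the weight of a minimum spanning tree on $X$ with respect to $u$. In particular, it is monotone in $u$, and

$$
\operatorname{value}(u,\{s,t,t'\})=u(s,t)+\min\{u(s,t'),u(t,t')\}. \tag{1}
$$

For partitions, $\wedge$ denotes the common refinement and $\vee$ the finest common coarsening. Given a partition $\mathcal Q$ of $R$, let $u/\mathcal Q$ be the merge plan with partitions $\mathcal S^\tau_u\vee\mathcal Q$. If $\mathcal Q'$ arises from $\mathcal Q$ by uniting the parts that meet $X$, then counting classes at each time gives

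$$
\operatorname{value}(u/\mathcal Q)-\operatorname{value}(u/\mathcal Q')=\operatorname{value}(u/\mathcal Q,X). \tag{2}
$$

A merge plan *vanishes on $\mathcal Q$* if it is zero on all pairs within a part of $\mathcal Q$.

Let $b(s,t)$ be the minimum of $\max_i d(t_{i-1},t_i)$ over all sequences of terminals $s=t_0,\dots,t_k=t$. Then $b/\mathcal Q$ is the largest merge plan that is at most $d$ and vanishes on $\mathcal Q$. Its value is the minimum total length of a set of terminal pairs that connects the parts of $\mathcal Q$. In particular, $\operatorname{value}(b)=\mathrm{TMST}$.

### 2.2 The Three Ingredients

Call a merge plan $m$ *triple-feasible* if $\operatorname{value}(m,X)\le\operatorname{cost}(X)$ for all $X\subseteq R$ with $1\le|X|\le3$. Our first ingredient shows that this weak condition already gives the factor $\frac7{12}$, which [PT26] obtains from MST-optimality.

**Proposition 2.1.** *If $m$ is triple-feasible, then $\mathrm{BCR}\ge\frac7{12}\operatorname{value}\big(\max\{m,\frac34b\}\big)$.*

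Restricting to triples is useful because the corresponding linear program can be rounded with little loss.

**Proposition 2.2.** *For every partition $\mathcal Q$ of $R$, there is a triple-feasible merge plan $m$ vanishing on $\mathcal Q$ such that the parts of $\mathcal Q$ can be connected to each other at cost at most*
$$\tfrac13\operatorname{value}(b/\mathcal Q)+\tfrac23\operatorname{value}(m).$$

Together with the standard bound $\mathrm{TMST}\le2\,\mathrm{BCR}$, these two propositions already give a gap of at most $\frac23+\frac87=\frac{38}{21}<1.81$. The third ingredient improves the standard bound once cheap components have been contracted. Set
$$\theta_1=0.75,\qquad\theta_2=0.81.$$

**Proposition 2.3.** *Let $\mathcal Q_1$ refine $\mathcal Q_2$. Put $b_0=b$, $b_1=b/\mathcal Q_1$, $b_2=b/\mathcal Q_2$, and $B_i=\operatorname{value}(b_i)$. Suppose that*
$$\operatorname{cost}(X)\ge\theta_i\operatorname{value}(b_i,X)\qquad\text{for } i=1,2 \text{ and all }\emptyset\ne X\subseteq R. \tag{3}$$
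*Then*
$$\mathrm{BCR}\ge0.3875\,(B_0-B_1)+0.48\,(B_1-B_2)+0.5116\,B_2 .$$

### 2.3 Calculating the Upper Bound

*Proof of Theorem 1.1.* Start with the partition $\mathcal Q$ of $R$ into singletons. While some $X\subseteq R$ satisfies $\operatorname{cost}(X)<\theta_1\operatorname{value}(b/\mathcal Q,X)$, buy a cheapest subgraph connecting $X$ and unite the parts that meet $X$. Call the resulting partition $\mathcal Q_1$. Continue with $\theta_2$ in place of $\theta_1$ to obtain $\mathcal Q_2$. Then (3) holds.

By (2), the two phases cost at most $\theta_1(B_0-B_1)$ and $\theta_2(B_1-B_2)$. Applying Proposition 2.2 to $\mathcal Q_2$ gives a triple-feasible $m$ that vanishes on $\mathcal Q_2$ and satisfies

$$
\mathrm{OPT}\le0.75\,(B_0-B_1)+0.81\,(B_1-B_2)+\tfrac13B_2+\tfrac23\operatorname{value}(m).
$$

Lemma 3.1 below shows that $\operatorname{value}(\max\{m,\frac34b\})\ge\operatorname{value}(m)+\frac34(B_0-B_2)$. Proposition 2.1 therefore gives

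$$
\tfrac87\,\mathrm{BCR}\ge\tfrac23\operatorname{value}(m)+\tfrac12(B_0-B_2).
$$

Subtracting, we obtain

$$
\mathrm{OPT}-\tfrac87\,\mathrm{BCR}\le0.25\,(B_0-B_1)+0.31\,(B_1-B_2)+\tfrac13B_2 .
$$

We have $0.652\cdot0.3875>0.25$, $\;0.652\cdot0.48>0.31$, and $0.652\cdot0.5116>\frac13$. By Proposition 2.3, the right-hand side is at most $0.652\,\mathrm{BCR}$. Finally, $\frac87+0.652<1.795$. ∎

## 3 Merge Plans and Profiles

Any two partitions of $R$ satisfy

$$
|\mathcal P\wedge\mathcal P'|+|\mathcal P\vee\mathcal P'|\ge|\mathcal P|+|\mathcal P'|. \tag{4}
$$

Indeed, the bipartite intersection graph of their parts has $|\mathcal P\wedge\mathcal P'|$ edges and $|\mathcal P\vee\mathcal P'|$ connected components.

**Lemma 3.1.** *If $u,u'$ are merge plans and $u'$ vanishes on $\mathcal Q$, then*
$$\operatorname{value}(\max\{u,u'\})\ge\operatorname{value}(u')+\operatorname{value}(u)-\operatorname{value}(u/\mathcal Q).$$

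*Proof.* The partition of $\max\{u,u'\}$ at time $\tau$ is $\mathcal S^\tau_u\wedge\mathcal S^\tau_{u'}$. Since $\mathcal Q$ refines $\mathcal S^\tau_{u'}$, inequality (4) shows that it has at least $|\mathcal S^\tau_{u'}|+|\mathcal S^\tau_u|-|\mathcal S^\tau_u\vee\mathcal Q|$ parts. Subtract one and integrate. ∎

For a merge plan $u$, let $\Omega_u=\{(S,\tau):\tau>0,\ S\in\mathcal S_u^\tau\}$. We integrate over $\Omega_u$ by summing over $S$ and integrating over $\tau$, and we write $|A|$ for the measure of $A\subseteq\Omega_u$. The *chain* of a terminal $t$ above $h\ge 0$ is

$$
C_u(t,h)=\{(S,\tau)\in\Omega_u:\ t\in S,\ \tau>h\}.
$$

Note that $C_u(s,h)=C_u(t,h)$ whenever $u(s,t)\le h$.

**Definition 3.2 (profile).** A *profile of weight $w$* for $u$ assigns to every vertex $v$ a measurable function $P_v\colon\Omega_u\to\mathbb R_{\ge0}$, such that $P_t=w\cdot\mathbf 1_{C_u(t,0)}$ for all $t\in R$. The *load* of $(v,v')\in\vec E$ is $\int_{\Omega_u}(P_v-P_{v'})^+$.

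**Lemma 3.3.** *For every profile of weight $w$ for $u$ and every feasible solution $x$ of BCR,*
$$\sum_{e\in\vec E}\operatorname{load}(e)\,x_e\ge w\cdot\operatorname{value}(u).$$

*Proof.* Fix $(S,\tau)\in\Omega_u$ with $r\notin S$, and let $f(v)=P_v(S,\tau)$. For $0\le z<w$, the set $\{v:f(v)>z\}$ contains $S$ but not $r$. Integrating its cut constraint over $z$ gives $\sum_{(v,v')}(f(v)-f(v'))^+x_{(v,v')}\ge w$. The pairs $(S,\tau)$ with $r\notin S$ have total measure $\operatorname{value}(u)$. ∎

The next lemma is classical moat growing [AKR95], carried out with directed lengths.

**Lemma 3.4.** *Let $\ell\colon\vec E\to\mathbb R_{\ge0}$, and let $d_\ell(t,v)$ be the directed distance from $t$ to $v$ with respect to $\ell$. Suppose that a merge plan $\mu$ satisfies*
$$d_\ell(s,v)+d_\ell(t,v)\ge2\mu(s,t)\qquad\text{for all }s,t\in R,\ v\in V.$$
*Then $\sum_e\ell(e)x_e\ge\operatorname{value}(\mu)$ for every feasible solution $x$ of BCR.*

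*Proof.* Let $U(v)=\bigcup_{t\in R}C_\mu(t,d_\ell(t,v))$. By assumption, $U(v)$ contains at most one class at each time. Hence $U(v)=C_\mu(t,h)$, where $t$ minimizes $h=d_\ell(t,v)$. In particular, $\mathbf 1_{U(v)}$ is a profile of weight $1$.

For an edge $(v,v')$, we have $U(v')\supseteq C_\mu(t,h+\ell(v,v'))$. Its load is thus at most $\ell(v,v')$, and Lemma 3.3 applies. ∎

Taking $\ell=c$ and $\mu=b/2$ recovers $\mathrm{TMST}\le2\,\mathrm{BCR}$. We will instead take a profile of weight $w$ for $u$ with $\operatorname{load}\le c$, and set $\ell=c-\operatorname{load}$. If $\mu$ satisfies the hypothesis of Lemma 3.4 for this $\ell$, then adding the two lemmas gives

$$
\mathrm{BCR}\ge w\cdot\operatorname{value}(u)+\operatorname{value}(\mu). \tag{5}
$$

## 4 A Dual Solution from Triples

In this section we prove Proposition 2.1. Let $u=\max\{m,\frac34b\}$, and note that $u\le d$ on $R$. We construct a profile of weight $\frac7{12}$ for $u$ whose load is at most $c$.

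Fix a point $v$ and a terminal $s$ nearest to $v$. Write $d_t=d(v,t)$ and $a_t=d_t+\frac12d_s$. Call a terminal $t$ *contested* if $u(s,t)>a_t$.

**Lemma 4.1.** *If $t,t'$ are contested and $d_t\le d_{t'}$, then $u(t,t')\le a_{t'}$ and $u(s,t)=u(s,t')$.*

*Proof.* Every terminal $k$ satisfies $\frac34b(s,k)\le\frac34(d_s+d_k)\le a_k$. Hence $m(s,t)>a_t$ and $m(s,t')>a_{t'}$, and also $\frac34b(t,t')\le\max\{a_t,a_{t'}\}=a_{t'}$. By (1) and triple-feasibility,

$$
m(s,t)+\min\{m(s,t'),m(t,t')\}\le d_s+d_t+d_{t'}=a_t+a_{t'}.
$$

This forces $m(t,t')<a_{t'}$. Thus $u(t,t')\le a_{t'}<u(s,t')$, which implies $u(s,t)=u(s,t')$. ∎

Let $j$ be a terminal maximizing $u(s,j)-a_j$. Denote the maximum by $\eta$, and put $M=u(s,j)$. If $\eta\le0$, define
$$U(v)=C_u\big(s,\tfrac32d_s\big).$$
If $\eta\ge0$, define $U(v)=C_u(s,h_1)\cup C_u(j,h_2)$, where

$$
h_1=\tfrac32d_s+\tfrac37\eta=\frac{3M+9d_s-3d_j}{7},
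\qquad
h_2=M-\tfrac47\eta=\frac{3M+2d_s+4d_j}{7}.
$$

We have $h_2-h_1=d_j-d_s\ge0$. For $\eta=0$ the two definitions agree, because then $C_u(j,h_2)=C_u(s,M)\subseteq C_u(s,h_1)$.

**Lemma 4.2.** *The set $U(v)$ does not depend on the choice of $s$ and $j$.*

*Proof.* First fix $s$ and suppose that $\eta>0$. By Lemma 4.1, the maximizers are exactly the contested terminals nearest to $v$. Two maximizers $j,j'$ give the same $h_1$ and $h_2$. They also satisfy $u(j,j')\le a_j=M-\eta\le h_2$, so their chains above $h_2$ coincide.

Now let $s'$ be another nearest terminal. If $u(s,s')>\frac32d_s$, then each of $s,s'$ is a valid choice of $j$ for the other. Both choices give $h_1=h_2$ and the same set $U(v)$.

Suppose instead that $u(s,s')\le\frac32d_s$. Since $a_t\ge\frac32d_s$ for all $t$, the same terminals $t$ are contested for $s$ and for $s'$, and they satisfy $u(s,t)=u(s',t)$. The chains of $s$ and $s'$ coincide above $\frac32d_s$, so $U(v)$ is again unchanged. ∎

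*Proof of Proposition 2.1.* If $v$ is a terminal, then no terminal is contested, because $u\le d$. Hence $U(v)=C_u(v,0)$, and $\frac7{12}\mathbf 1_{U(v)}$ is a profile of weight $\frac7{12}$.

Divide each edge into finitely many closed pieces such that, on each piece, one choice of $s$ and $j$ is valid and either $\eta\le0$ or $\eta\ge0$ throughout. This is possible because the distances to terminals are piecewise linear. By Lemma 4.2, the formulas of adjacent pieces agree at their common endpoint.

Consider a piece from $p$ to $p'$ of length $L$. If $\eta\le0$ on it, then $|U(p)\setminus U(p')|\le\frac32L$. Otherwise,

$$
|U(p)\setminus U(p')|\le\big(h_1(p')-h_1(p)\big)^++\big(h_2(p')-h_2(p)\big)^+ .
$$

On the piece, $M$ is constant and $d_s,d_j$ are $1$-Lipschitz. So each of the functions $h_1$, $h_2$, and $h_1+h_2=\frac17(6M+11d_s+d_j)$ is $\frac{12}7$-Lipschitz, and the right-hand side is at most $\frac{12}7L$.

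Summing over the pieces shows that every directed edge has load at most its cost. Lemma 3.3 completes the proof. ∎

## 5 Rounding the Relaxation with Triples

In this section we prove Proposition 2.2. Let $\mathcal K$ be the family of all pairs and triples of terminals. We allow arbitrary weights $w\colon\mathcal K\to\mathbb R_{>0}$ and set $w=\operatorname{cost}$ at the end.

For a partition $\mathcal P$ of $R$, let $\operatorname{rk}_K(\mathcal P)$ be the number of parts that meet $K$, minus one. Consider the dual pair of linear programs

$$
\begin{aligned}
\mathrm{LP}(\mathcal Q)&=\min\Big\{\sum_Kw(K)z_K:\ z\ge0,\ \sum_K\operatorname{rk}_K(\mathcal P)z_K\ge|\mathcal P|-1\ \text{ for all }\mathcal P\Big\}\\
&=\max\Big\{\sum_{\mathcal P}(|\mathcal P|-1)y_{\mathcal P}:\ y\ge0,\ \sum_{\mathcal P}\operatorname{rk}_K(\mathcal P)y_{\mathcal P}\le w(K)\ \text{ for all }K\Big\},
\end{aligned}
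$$

where $\mathcal P$ ranges over the coarsenings of $\mathcal Q$ with at least two parts.

**Lemma 5.1.** *Some optimal dual solution $y$ has a support that is totally ordered by refinement.*

*Proof.* The dual feasible region is compact. Among the optimal solutions, choose one maximizing $\sum_{\mathcal P}(|\mathcal P|-1)^2y_{\mathcal P}$. Suppose that its support contains incomparable $\mathcal P,\mathcal P'$.

For partitions of a set with at most three elements, (4) holds with equality. Moreover, the restriction of $\mathcal P\vee\mathcal P'$ to $K$ is at least as coarse as the join of the two restrictions. Hence

$$
\operatorname{rk}_K(\mathcal P\wedge\mathcal P')+\operatorname{rk}_K(\mathcal P\vee\mathcal P')\le\operatorname{rk}_K(\mathcal P)+\operatorname{rk}_K(\mathcal P').
$$

Move a small amount from each of $\mathcal P,\mathcal P'$ to $\mathcal P\wedge\mathcal P'$ and $\mathcal P\vee\mathcal P'$, discarding the latter if it is $\{R\}$. This preserves feasibility, and by (4) it preserves optimality. Since $|\mathcal P\wedge\mathcal P'|>\max\{|\mathcal P|,|\mathcal P'|\}$, the sum of squares strictly increases, a contradiction. ∎

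For such a $y$, let $m(s,t)$ be the sum of $y_{\mathcal P}$ over the partitions that separate $s$ and $t$. This is a merge plan vanishing on $\mathcal Q$, and

$$
\operatorname{value}(m)=\mathrm{LP}(\mathcal Q),\qquad
\operatorname{value}(m,K)=\sum_{\mathcal P}\operatorname{rk}_K(\mathcal P)y_{\mathcal P}\le w(K)\quad\text{for all }K\in\mathcal K. \tag{6}
$$

Let $I(\mathcal Q)$ be the minimum weight of a subfamily of $\mathcal K$ that connects the parts of $\mathcal Q$. Let $T(\mathcal Q)$ be the same minimum using pairs only. Then $T(\mathcal Q)=\operatorname{value}(b_w/\mathcal Q)$, where $b_w$ is defined like $b$ but from the pair weights. For $w=\operatorname{cost}$ we have $b_w=b$. Proposition 2.2 therefore follows from (6) and the next lemma.

**Lemma 5.2.** $I(\mathcal Q)\le\frac13T(\mathcal Q)+\frac23\mathrm{LP}(\mathcal Q)$.

*Proof.* All three quantities are continuous in $w$, so we may assume that the weights are linearly independent over $\mathbb Q$. We use induction on $|\mathcal Q|$, the case $|\mathcal Q|=1$ being trivial.

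Let $z$ be an optimal primal solution with support $\mathcal Z$, and let $y$ and $m$ be as above. By complementary slackness, $w(K)=\operatorname{value}(m,K)$ for all $K\in\mathcal Z$.

**Case 1: $z_K\ge1$ for some $K$.** Let $\mathcal Q'$ arise from $\mathcal Q$ by uniting the parts that meet $K$. Since $m\le b_w/\mathcal Q$, equation (2) gives

$$
0<w(K)=\operatorname{value}(m,K)\le T(\mathcal Q)-T(\mathcal Q').
$$

In particular, $|\mathcal Q'|<|\mathcal Q|$. Setting $z_K$ to zero leaves a feasible solution for $\mathcal Q'$, so $\mathrm{LP}(\mathcal Q')\le\mathrm{LP}(\mathcal Q)-w(K)$. The claim follows from $I(\mathcal Q)\le w(K)+I(\mathcal Q')$ and the induction hypothesis.

**Case 2: $z_K<1$ for all $K$.** Let $\mathcal P_1,\dots,\mathcal P_k$ be the support of $y$, from finest to coarsest, and let $\mathcal P_{k+1}=\{R\}$. For $1\le i\le k$ and $K\in\mathcal Z$, put

$$
n_i=|\mathcal P_i|-|\mathcal P_{i+1}|,\qquad A_{iK}=\operatorname{rk}_K(\mathcal P_i)-\operatorname{rk}_K(\mathcal P_{i+1}).
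$$

These are integers with $n_i\ge1$ and $0\le A_{iK}\le n_i$. Complementary slackness gives $\sum_{K\in\mathcal Z}A_{iK}z_K=n_i$.

The columns of $A$ are linearly independent. Otherwise they would satisfy a nontrivial rational relation, and so would the weights $w(K)=\sum_i\operatorname{rk}_K(\mathcal P_i)y_{\mathcal P_i}$. Thus $|\mathcal Z|\le k$. Each column sum is at most $2$, while the sum of row $i$ is at least $n_i+1$ because $z<1$. Consequently,

$$
2k\le\sum_i(n_i+1)\le\sum_{i,K}A_{iK}\le2|\mathcal Z|\le2k .
$$

Equality holds throughout. So all $n_i$ equal $1$, and $A$ is a nonsingular square $0/1$ matrix with two ones in every row and column. It follows that $z_K=\frac12$ on $\mathcal Z$, and hence $w(\mathcal Z)=2\,\mathrm{LP}(\mathcal Q)$. The primal constraint for $\mathcal Q$ gives $|\mathcal Q|-1\le k=|\mathcal P_1|-1$, so $\mathcal P_1=\mathcal Q$.

View the rows of $A$ as vertices and its columns as edges. This graph is a disjoint union of cycles without loops, so it has a proper edge coloring with three color classes $\mathcal Z_1,\mathcal Z_2,\mathcal Z_3$. Each row is covered by exactly two of these classes.

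Put $\Delta_i=T(\mathcal P_i)-T(\mathcal P_{i+1})$, so that $\sum_i\Delta_i=T(\mathcal Q)$. The partition $\mathcal P_{i+1}$ arises from $\mathcal P_i$ by uniting two parts. If $A_{iK}=1$, then $K$ contains a pair $\{s_i,t_i\}$ with one terminal in each of them. By (2), $\Delta_i=(b_w/\mathcal P_i)(s_i,t_i)$.

Now buy the class $\mathcal Z_q$. Starting from $\mathcal Q$, unite the pairs $\{s_i,t_i\}$ of the rows covered by $\mathcal Z_q$, in increasing order of $i$. Before the step for row $i$, the current partition refines $\mathcal P_i$. By (2), this step decreases $T$ by at least $\Delta_i$. Completing with pairs gives

$$
I(\mathcal Q)\le w(\mathcal Z_q)+T(\mathcal Q)-\sum_{i\text{ covered by }\mathcal Z_q}\Delta_i .
$$

The average of the right-hand side over $q=1,2,3$ is $\frac23\mathrm{LP}(\mathcal Q)+\frac13T(\mathcal Q)$. ∎

## 6 A Dual Solution in the Absence of Cheap Components

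In this section we prove Proposition 2.3. We first grow slightly overlapping balls, using less than half of the capacity for each. We then apply Lemma 3.4 to the remaining capacity. Overlaps reduce that capacity, but a walk with many overlaps would yield a component violating (3).

Set
$$
\lambda=0.45,\qquad\kappa=\tfrac23\theta_2=0.54,\qquad\rho=\max\{\kappa b_2,\tfrac12b_0\}.
$$
For a point $v$, let $U(v)=\bigcup_{t\in R}C_\rho(t,d(v,t))$. Since $\rho\le d$, the functions $\lambda\mathbf 1_{U(v)}$ form a profile of weight $\lambda$ for $\rho$.

Call $v$ *single* if $U(v)$ is one chain, and *double* otherwise. For a walk $W$, let $|W|$ be its length and $\operatorname{sgl}(W)$ the length it spends at single points.

### 6.1 The Remaining Capacity

**Lemma 6.1.** *Let $v$ be double, and let $s$ be a terminal nearest to $v$. Then there is a terminal $j$ with $d(v,j)<\kappa b_2(s,j)$ such that*
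$$U(v)=C_\rho(s,d(v,s))\cup C_\rho(j,d(v,j)).$$

*Proof.* Write $d_t=d(v,t)$. If $d_t\ge\rho(s,t)$, the chain of $t$ above $d_t$ is contained in the chain of $s$ above $d_s$. So some terminal $t$ has $d_t<\rho(s,t)$. Every such $t$ satisfies $d_t<\kappa b_2(s,t)$, because $\frac12b_0(s,t)\le d_t$.

Let $j$ be a nearest such terminal and $t$ another one. It suffices to show that $\rho(j,t)\le d_t$. Suppose not. Since $\frac12b_0(j,t)\le d_t$, we get $d_t<\kappa b_2(j,t)$. Then (1) gives

$$
\theta_2\operatorname{value}(b_2,\{s,j,t\})>\tfrac32(d_j+d_t)\ge d_s+d_j+d_t\ge\operatorname{cost}(\{s,j,t\}),
$$

contradicting (3). ∎

Divide an edge $e=\{v,v'\}$ into finitely many pieces in whose interiors the same one or two terminals define $U$. On each piece, the lower end of each chain moves at speed at most $1$. Also, $U$ is continuous in measure. Therefore

$$
|U(v)\,\triangle\,U(v')|\le2c(e)-\operatorname{sgl}(e). \tag{7}
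$$

Since $2\lambda\le1$, the remaining capacity $\ell=c-\operatorname{load}$ is nonnegative.

**Lemma 6.2.** *Let $P_s,P_t$ be directed paths from terminals $s,t$ to a vertex $v$. Let $W$ be the walk consisting of $P_s$ followed by the reverse of $P_t$. Then*
$$\ell(P_s)+\ell(P_t)\ge(1-2\lambda)|W|+\lambda\rho(s,t)+\tfrac\lambda2\operatorname{sgl}(W).$$

*Proof.* For a vertex $p$, let $n_p(\tau)$ be the number of classes in $U(p)$ at time $\tau$, and put $g(p)=\int_0^\infty(n_p(\tau)-1)\,d\tau$. This function vanishes at terminals, and

$$
\operatorname{load}(p,p')=\tfrac\lambda2\big(|U(p)\triangle U(p')|+g(p)-g(p')\big).
$$

Summing along both paths and using (7), we get

$$
\ell(P_s)+\ell(P_t)\ge(1-\lambda)|W|+\tfrac\lambda2\operatorname{sgl}(W)+\lambda g(v).
$$

Finally, $n_v(\tau)\ge\mathbf 1[\tau>d(v,s)]+\mathbf 1[\tau>d(v,t)]-\mathbf 1[\tau>\rho(s,t)]$. Integrating gives
$$g(v)\ge\rho(s,t)-d(v,s)-d(v,t)\ge\rho(s,t)-|W|. \qquad ∎$$

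### 6.2 Short Walks Contain Many Single Points

**Lemma 6.3.** *Let $W$ be a walk between terminals $s$ and $t$. Let $i\in\{1,2\}$ and $D=b_i(s,t)$. Then*
$$\operatorname{sgl}(W)\ge2(1-\kappa)D-(2\kappa-1)\,\frac{|W|-\theta_iD}{\theta_i-\kappa}.$$

*Proof.* We may assume that $D>0$. The *height* of a point is its distance to $R$. If a walk from $s$ to a point $v$ stays at height at most $h$, then

$$
b_0(s,k)\le\max\{2h,\ h+d(v,k)\}\qquad\text{for every }k\in R. \tag{8}
$$

To see this, follow a nearest terminal along the walk. Each change is between two terminals at distance at most $2h$, and the last terminal is within $h+d(v,k)$ of $k$. Applying (8) to all of $W$ with $k=t$ shows that $W$ reaches height $D/2$.

For $0<h<(1-\kappa)D$, let $v_h$ be the first point of $W$ at height $h$. Suppose that $v_h$ is double. Lemma 6.1 and $b_2\le b_i$ give two terminals $s',j$, both at distance less than $\kappa b_i(s',j)$ from $v_h$. One of them, say $k$, satisfies $\beta:=b_i(s,k)\ge b_i(s',j)$. Then $h\le d(v_h,k)<\kappa\beta$, and (8) gives $\beta<h+\kappa\beta$. Hence

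$$
(1-\kappa)\beta<h<\kappa\beta,\qquad\text{and in particular }\beta<D .
$$

Let $\Lambda_s$ be the finite set of values $\beta$ that arise in this way. For each $\beta\in\Lambda_s$, keep one terminal $k$ with $b_i(s,k)=\beta$ and distance less than $\kappa\beta$ from $W$. The heights $h$ for which $v_h$ is double have measure at most $(2\kappa-1)\sum_{\beta\in\Lambda_s}\beta$.

Repeat this construction from the other end of $W$ to obtain $\Lambda_t$. Put $\Sigma=\sum_{\beta\in\Lambda_s}\beta+\sum_{\beta\in\Lambda_t}\beta$. The two constructions use disjoint portions of $W$, because $(1-\kappa)D<D/2$. Since height is $1$-Lipschitz along $W$, we obtain

$$
\operatorname{sgl}(W)\ge2(1-\kappa)D-(2\kappa-1)\Sigma. \tag{9}
$$

Let $X$ consist of $s$, $t$, and the terminals we kept. Attaching these terminals to $W$ shows that $\operatorname{cost}(X)\le|W|+\kappa\Sigma$.

Two terminals kept from the same end, with values $\beta\ne\beta'$, have $b_i$-distance $\max\{\beta,\beta'\}$. A terminal kept from one end has $b_i$-distance $D$ from the other endpoint and from every terminal kept there. So at any time $\tau\le D$, the terminals $s$, $t$, and all kept terminals with $\beta\ge\tau$ lie in different classes of $b_i$. Integrating gives $\operatorname{value}(b_i,X)\ge D+\Sigma$.

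By (3), we conclude that $\theta_i(D+\Sigma)\le|W|+\kappa\Sigma$. Solving for $\Sigma$ and substituting into (9) proves the lemma. ∎

### 6.3 Growing Moats in the Remaining Capacity

*Proof of Proposition 2.3.* Let $P_s$, $P_t$, and $W$ be as in Lemma 6.2, and put $L=\ell(P_s)+\ell(P_t)$. Note that $|W|\ge b_i(s,t)$ for $i=0,1,2$. Lemma 6.2 alone gives
$$L\ge(0.1+0.225)\,b_0(s,t)=0.325\,b_0(s,t).$$

For $i\in\{1,2\}$ and $D=b_i(s,t)$, Lemmas 6.2 and 6.3 together give

$$
L\ge0.1\,|W|+0.45\,\rho(s,t)+0.207\,D-0.018\,\frac{|W|-\theta_iD}{\theta_i-\kappa}.
$$

The coefficient of $|W|$ is at least $0.1-\frac{0.018}{0.21}>0$, so we may replace $|W|$ by $D$. Using $\rho\ge\frac12b_1$ for $i=1$ and $\rho\ge0.54\,b_2$ for $i=2$, we get

$$
\begin{aligned}
L&\ge\Big(0.307+0.225-0.018\cdot\tfrac{0.25}{0.21}\Big)b_1(s,t)\ge0.51\,b_1(s,t),\\
L&\ge\Big(0.307+0.243-0.018\cdot\tfrac{0.19}{0.27}\Big)b_2(s,t)\ge0.5373\,b_2(s,t).
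\end{aligned}
$$

Thus Lemma 3.4 applies with $\mu=\frac12\max\{0.325\,b_0,\ 0.51\,b_1,\ 0.5373\,b_2\}$. Applying Lemma 3.1 once to $\rho$ and twice to $\mu$ gives

$$
\begin{aligned}
\lambda\operatorname{value}(\rho)&\ge0.225\,(B_0-B_2)+0.243\,B_2,\\
\operatorname{value}(\mu)&\ge0.1625\,(B_0-B_1)+0.255\,(B_1-B_2)+0.2686\,B_2 .
\end{aligned}
$$

By (5), $\mathrm{BCR}$ is at least the sum of the two right-hand sides. ∎

## 7 MST-Optimal Instances

In an MST-optimal instance, every $X\subseteq R$ satisfies $\operatorname{cost}(X)\ge\operatorname{value}(b,X)$. Otherwise, by (2), connecting $X$ and completing with terminal pairs would cost less than $\mathrm{TMST}$. Theorem 1.2 is therefore the case $u=b$ of the following statement.

**Proposition 7.1.** *Let $u$ be a merge plan with $\operatorname{value}(u,X)\le\operatorname{cost}(X)$ for all $\emptyset\ne X\subseteq R$. Then $\mathrm{BCR}\ge\frac58\operatorname{value}(u)$.*

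The proof uses a quadratic profile, which may be positive on arbitrarily many classes at the same vertex and time. For $\emptyset\ne S\subseteq R$ and a vertex $v$, define

$$
D_S(v)=\min_{\emptyset\ne X\subseteq S}\big(\operatorname{cost}(X\cup\{v\})-\operatorname{value}(u,X)\big),
$$

and extend $D_S$ linearly along each edge. This function is nonnegative, vanishes on $S$, and has slope at most $1$ in absolute value on every edge. It does not increase when $S$ is enlarged.

**Lemma 7.2.** *Let $S_1,\dots,S_k\in\mathcal S_u^\tau$ be distinct classes contained in a set $S\subseteq R$, where $k\ge1$. Then every point $v$ satisfies*
$$\sum_{i=1}^k\big(\tau-D_{S_i}(v)\big)\le\tau-D_S(v).$$

*Proof.* By linearity, it suffices to consider vertices. Let $X_i$ attain $D_{S_i}(v)$, and let $X=\bigcup_iX_i$. Then $\operatorname{cost}(X\cup\{v\})\le\sum_i\operatorname{cost}(X_i\cup\{v\})$.

Up to time $\tau$, no class meets two of the sets $X_i$. After time $\tau$, each $X_i$ lies in a single class. Hence $\operatorname{value}(u,X)\ge\sum_i\operatorname{value}(u,X_i)+(k-1)\tau$. Subtracting gives $D_S(v)\le\sum_iD_{S_i}(v)-(k-1)\tau$. ∎

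Taking $S=R$ yields

$$
F_v(\tau):=\sum_{S\in\mathcal S^\tau_u}\Big(1-\frac{D_S(v)}\tau\Big)^+\le1 . \tag{10}
$$

In particular, $D_S(t)\ge\tau$ for every terminal $t$ and every class $S\in\mathcal S_u^\tau$ not containing $t$.

For a point $v$, define two densities on $\Omega_u$ by

$$
\omega_v(S,\tau)=\frac{D_S(v)}{\tau^2}\,\mathbf 1[D_S(v)<\tau],
\qquad
\bar\omega_v(S,\tau)=\omega_v(S,\tau)\,\mathbf 1[D_S(v)>\tau/2].
$$

**Lemma 7.3.** *Every point $v$ and every terminal $t$ satisfy $\int_{\Omega_u}\omega_v\le1$ and $\int_{C_u(t,0)}\bar\omega_v\le\frac12$.*

*Proof.* While the partition is constant, $F_v$ has derivative $\sum_S\omega_v(S,\tau)$ almost everywhere. By Lemma 7.2, it does not decrease when classes merge. Since $0\le F_v\le1$, the first bound follows.

For the second bound, apply the same argument to $\min\{\frac12,(1-D_S(v)/\tau)^+\}$, where $S$ is the class of $t$ at time $\tau$. This function has derivative $\bar\omega_v(S,\tau)$ between merges and does not decrease at merges. ∎

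*Proof of Proposition 7.1.* Define

$$
Q_v(S,\tau)=\frac12\Big(1-\frac{D_S(v)^2}{\tau^2}\Big)^+,\qquad P_v=\min\big\{Q_v,\tfrac38\big\}.
$$

By the remark after (10), $Q_t=\frac12\mathbf 1_{C_u(t,0)}$ for every terminal $t$. Thus $P$ is a profile of weight $\frac38$. For $t\in R$, put

$$
h_t(v)=\int_{\Omega_u}|Q_v-Q_t| .
$$

This is finite, because the integrand is bounded and is $O(\tau^{-2})$ for large $\tau$. We have $h_t(t)=0$, and the triangle inequality gives

$$
h_s(v)+h_t(v)\ge\int_{\Omega_u}|Q_s-Q_t|=u(s,t). \tag{11}
$$

Fix a terminal $t$ and a directed edge $e=(v,v')$. Let $\delta_S\in[-1,1]$ be the slope of $D_S$ along $e$. As a point $p$ moves along $e$, the functions $Q_p$ and $P_p$ have derivatives $-\omega_p\delta_S$ and $-\bar\omega_p\delta_S$ almost everywhere. By Lemma 7.3,
$$\operatorname{load}(e)\le\int_e\int_{\Omega_u}\bar\omega_p\,\delta_S^+\le c(e).$$

Write $C=C_u(t,0)$. The function $|Q_p-Q_t|$ equals $\frac12-Q_p$ on $C$ and $Q_p$ outside $C$. Therefore

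$$
\operatorname{load}(e)+\tfrac12\big(h_t(v')-h_t(v)\big)
\le\int_e\bigg[\int_C\Big(\bar\omega_p\delta_S^++\tfrac12\omega_p\delta_S\Big)+\int_{\Omega_u\setminus C}\Big(\bar\omega_p\delta_S^+-\tfrac12\omega_p\delta_S\Big)\bigg].
$$

The first integrand is at most $\bar\omega_p+\frac12\omega_p$. The second is at most $\frac12\omega_p$ for either sign of $\delta_S$, because $\bar\omega_p\le\omega_p$. By Lemma 7.3, the expression in brackets is at most $\frac12+\frac12=1$.

Hence $\ell=c-\operatorname{load}$ is nonnegative and satisfies $\ell(v,v')\ge\frac12(h_t(v')-h_t(v))$. It follows that $d_\ell(t,v)\ge\frac12h_t(v)$ for all $t\in R$ and $v\in V$. By (11), Lemma 3.4 applies with $\mu=\frac14u$. Now (5) gives

$$
\mathrm{BCR}\ge\big(\tfrac38+\tfrac14\big)\operatorname{value}(u)=\tfrac58\operatorname{value}(u). \qquad ∎
$$
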